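\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Schur}{\mathbf{S}}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

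\begin{document}

\title{Tensor powers and categorifications of Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hong and Yacobi on categorical
actions on strict polynomial functors. Firstly, we show that Schur--Weyl
duality is compatible with all the natural transformations involved, by
comparing formulas on tensor powers. Secondly, we show that it lifts
every relation among these transformations from symmetric groups to
polynomial functors, in any characteristic. The Heisenberg category then
acts with no relation left to check. Finally, we obtain the level $p$
Heisenberg action on the derived category from a Leibniz rule, and we
compute the extension groups that occur in it directly.
\end{abstract}

\section{Introduction}

Induction and restriction between symmetric groups obey relations that do
not depend on the size of the group. Organized in one way, these relations
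give an action of a Kac--Moody algebra $\g$ on the category $\R$ of
representations of all symmetric groups \cite{LLT,CR,R}. Organized in
another, they give an action of Khovanov's Heisenberg category $\HH$
\cite{Kh}.

For general linear groups the role of $\R$ is played by the category $\PP$
of strict polynomial functors \cite{FS}. Its Grothendieck group is the Fock
space $B$ of symmetric functions, and Hong, Touz\'e and Yacobi lifted the
action of $\g$ on $B$ to $\PP$ \cite{HTY}. Hong and Yacobi \cite{HY} then
lifted the Heisenberg symmetries of $B$, and compared $\PP$ with $\R$
through the Schur--Weyl duality functor $\Schur:\PP\to\R$.

To state their result, fix an infinite field $k$ of characteristic
$p\geq0$. For $N\in\PP$ let $\T_N=-\otimes N$, and let $\T_N^*$ be its right
adjoint. Put
\[
\A_n=\T^*_{\Gamma^n},\quad \B_n=\T_{\Lambda^n},\qquad\text{and if }p>0,\qquad
\A_n^{(1)}=R\T^*_{\Gamma^{n(1)}},\quad \B_n^{(1)}=\T_{\Lambda^{n(1)}},
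\]
where $(1)$ denotes the Frobenius twist. The remaining terms are recalled
in Sections \ref{SecB}--\ref{SecS}.

\begin{main}[Hong--Yacobi]\leavevmode
\begin{enumerate}
\item The functor $\Schur$ is a morphism of $\g$-categorifications, and it
categorifies the standard projection $\pi:B\to V(\Lambda_0)$.
\item The category $\HH$ acts on $\PP$ by exact functors with left
adjoints. The functors $\A_n,\B_n$ weakly categorify the Fock space
representation of $H_\Z$. If $p=0$, the action of $\HH$ categorifies this
representation, and $\Schur$ is an equivalence of $H_\Z$-categorifications.
\item Let $p>0$. For every $M\in\PP$, the functors $\T_{M^{(1)}}$ and
$\T^*_{M^{(1)}}$ are morphisms of $\g'$-categorifications, and
$R\T^*_{M^{(1)}}$ commutes with the action of $\g'$ on $D^b(\PP)$. Moreover
\begin{equation}\label{twist}
\A^{(1)}_n\B^{(1)}_m\cong\bigoplus_{j=0}^{\min(m,n)}
C(j)\otimes\B^{(1)}_{m-j}\A^{(1)}_{n-j},
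\end{equation}
where $C(j)=\RHom(\Lambda^{j(1)},S^{j(1)})$ has cohomology in even degrees
only, of total dimension $\binom pj$. The functors $\A_n^{(1)},\B_n^{(1)}$
weakly categorify the action of $H^{(1)}$ on $B$. Thus $D^b(\PP)$ weakly
categorifies the Fock space of $\widehat{\mathfrak{gl}}_p$.
\end{enumerate}
\end{main}

As in \cite{HY}, we take as given the three earlier actions to which the
statement refers: those of $\g$ on $\PP$ and on $\R$, and that of $\HH$ on
$\R$. The first is stated in \cite{HTY} for $p\neq2$. Our arguments place no
further restriction on $p$, and they use no result of \cite{HY}.

The proof in \cite{HY} constructs the action of $\HH$ on $\PP$ and
separately compares $\PP$ with $\R$. We deduce the construction from the
comparison. On a tensor power, the natural transformations in question are
given by the same formulas as on $\R$. This makes their compatibility with
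$\Schur$ evident. It also shows that \emph{every identity among them which
holds on $\R$ holds on $\PP$}, although $\Schur$ kills nonzero objects when
$p>0$.

We can therefore omit the verification of Khovanov's relations on $\PP$. We
also do without several other steps of \cite{HY}: the description of
endofunctors by bifunctors, the comparison of adjunctions through Kuhn
duality, and the appeals to the images of simple functors under $\Schur$
and to the $\Ext$ calculations of \cite{FFSS}.

Several ingredients are not ours. Testing an individual identity on tensor
powers is a device from \cite{HTY}, also used in \cite{HY}; our point is
that it applies to all identities at once. The Leibniz rule of Section
\ref{SecTwist} is the exponential functor argument of \cite{FFSS}. Lemma
\ref{adjoint} is an instance of doctrinal adjunction \cite{Ke}, and a
version of it is in the appendix of \cite{HY}. To compute $C(j)$ we use a
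resolution of Troesch \cite{Tr} and a parity observation of Touz\'e
\cite{To}. We prove that the resolution is exact by a periodicity argument
modelled on the work of Almkvist and Fossum \cite{AF} on cyclic groups.
Among later works, Brundan \cite{Br} shortened the presentation of $\HH$,
Brundan, Savage and Webster \cite{BSW} derived Kac--Moody actions from
Heisenberg actions, and Gal and Gal \cite{GG} studied $\PP$ in characteristic
zero as a Hopf category. The theorem itself is applied in \cite{HK}.

The paper is organized as follows. Sections \ref{SecB}--\ref{SecR} set up
notation for $B$, $\PP$ and $\R$. Section \ref{SecS} contains the main
argument. The three parts of the theorem are deduced in Sections
\ref{Secg}, \ref{SecH} and \ref{SecTwist}. The Appendix treats adjoint
functors and the complexes $C(j)$.

\section{The classical picture}\label{SecB}

We start with the representations to be categorified; see \cite{Le} for
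details.

Let $B_\Z$ be the ring of symmetric functions and $B=B_\Z\otimes\mathbb C$,
with the inner product for which Schur functions are orthonormal. We regard
$b\in B$ as a multiplication operator, and write $b^*$ for its adjoint. The
\emph{Fock space representation} of the Heisenberg ring $H_\Z$ is given by
the operators $e_m$ and $h_n^*$. The defining relations of $H_\Z$ say that
the $e_m$ commute, that the $h_n^*$ commute, and that
\[
h_n^*e_m=e_mh_n^*+e_{m-1}h_{n-1}^*.
\]

Let $\g=\mathfrak{sl}_\infty$ if $p=0$ and $\g=\widehat{\mathfrak{sl}}_p$
if $p>0$, and let $\g'=[\g,\g]$. The Chevalley generators of $\g$ act on
Schur functions by adding and removing boxes of content $i\in\Z/p\Z$. The
weight space of $B$ of weight $\Lambda_0-\sum m_i\alpha_i$ lies in degree
$\sum m_i$. The module $B$ is semisimple, and the basic representation
$V(\Lambda_0)=U(\g)1$ has multiplicity one in it. The projection $\pi$ onto
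this summand is the \emph{standard projection}.

If $p>0$, put $b^{(1)}=b(x_1^p,x_2^p,\dots)$. Let $H^{(1)}$ be the algebra
of operators generated by all $b^{(1)}$ and $(b^{(1)})^*$. The commuting
actions of $\g'$ and $H^{(1)}$ on $B$ make up the Fock space representation
of $\widehat{\mathfrak{gl}}_p$.

A \emph{weak categorification} of one of these Heisenberg actions consists
of functors inducing the generators on the Grothendieck group, together
with isomorphisms lifting defining relations.

\section{Strict polynomial functors}\label{SecP}

In this section we recall the foundations of $\PP$, and then write its
categorification data explicitly on tensor powers.

\subsection{The category $\PP$}

Let $\PP=\bigoplus_d\PP_d$ be the category of strict polynomial functors of
finite degree on finite-dimensional $k$-vector spaces. Let $I$ be the
identity functor and $M^\sharp(V)=M(V^*)^*$ the Kuhn dual. Each of
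$Y=S,\Lambda,\Gamma$, and each of their twists, satisfies the
\emph{exponential formula}
$Y^n(V\oplus W)=\bigoplus_jY^j(V)\otimes Y^{n-j}(W)$. We use three
standard facts.

\begin{enumerate}
\item[(P1)] \cite[Theorem 2.10, Corollary 2.12]{FS} The functors
$\Gamma^d(\Hom(W,-))$ are projective generators of $\PP_d$, and the functors
$S^d(W\otimes-)$ are injective cogenerators. Naturally in $M\in\PP_d$ and
$W$,
\[
\Hom(\Gamma^d(\Hom(W,-)),M)\cong M(W),\qquad
\Hom(M,S^d(W\otimes-))\cong M^\sharp(W).
\]
For a finite set $J$, the space $\Hom(\otimes^J,M)$ is the weight space
$M(k^J)_\varpi$ of weight $\varpi=(1,\dots,1)$.

\item[(P2)] \cite{D}, \cite[Section 4, Proposition 6.4]{HTY} Each $\PP_d$
has finite global dimension. Characters identify the ring $K_0(\PP)$ with
$B_\Z$, and the Euler form with the inner product. We have
$[\Gamma^n]=h_n$, $[\Lambda^n]=e_n$ and $[M^{(1)}]=[M]^{(1)}$.

\item[(P3)] \cite[proof of Theorem 1.7]{FFSS} Restriction of polynomial
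bifunctors to the diagonal is biadjoint to $L\mapsto L(-\oplus-)$, and
$\Hom(M\boxtimes N,M'\boxtimes N')=\Hom(M,M')\otimes\Hom(N,N')$.
\end{enumerate}

By (P3), $\T_N^*L(V)=\Hom(N,L(V\oplus-))$. By (P2), $R\T_N^*$ is defined on
$D^b(\PP)$, where it is right adjoint to the exact functor $\T_N$. Hence
\begin{equation}\label{K}
[\T_N]=[N],\qquad [R\T_N^*]=[N]^*.
\end{equation}
The functors $\T_N$ commute with one another up to isomorphism. So the same
is true of their adjoints $\T_N^*$, and of the $R\T_N^*$.

\begin{lemma}\label{test}
A natural transformation between exact functors on $\PP$ is zero if it
vanishes on every tensor power $\otimes^d$.
\end{lemma}

\begin{proof}
By exactness, the class of objects on which it vanishes is closed under
finite sums, subobjects and quotients. This class therefore contains
$\Gamma^d(\Hom(W,-))\subset (W^*)^{\otimes d}\otimes(\otimes^d)$. By (P1) it
is all of $\PP$.
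\end{proof}

\subsection{The structure maps}

Write $V\oplus k*$ for $V$ with a new basis vector $*$ adjoined. Let
$M(V\oplus k*)_r$ be the subspace of weight $r$ for the rescaling of $*$;
the weight zero part is $M(V)$. Define exact functors $\E,\F:\PP\to\PP$ by
\[
\E M(V)=M(V\oplus k*)_1,\qquad \F M=M\otimes I.
\]
Then $\E\F M(V)=(\E M(V)\otimes V)\oplus(M(V)\otimes *)$. The seven
\emph{structure maps} of \cite{HTY,HY} are
\begin{gather*}
\eta_1:1\to\F\E,\qquad \epsilon_1:\E\F\to1,\qquad
\eta_2:1\to\E\F,\qquad \epsilon_2:\F\E\to1,\\
X:\E\to\E,\qquad \sigma:\E^2\to\E^2,\qquad \tau:\F^2\to\F^2.
\end{gather*}
Here $\eta_2$ and $\epsilon_1$ are the inclusion of, and projection onto,
the summand $M(V)\otimes*$. The map $\sigma$ exchanges the two adjoined
vectors, and $\tau$ exchanges the two factors $I$. For the other three,
choose a basis $v_1,\dots,v_n$ of $V$. Let
$x_{i*},x_{*i}\in\mathfrak{gl}(V\oplus k*)$ be the matrix units sending
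$*\mapsto v_i$ and $v_i\mapsto*$ respectively. Then
\begin{equation}\label{lie}
\eta_1(m)=\sum_ix_{*i}m\otimes v_i,\qquad
\epsilon_2(m\otimes v_i)=x_{i*}m,\qquad
X=\sum_ix_{*i}x_{i*}-n.
\end{equation}

Suppose $M=\otimes^d$, and write pure tensors as words. The space $M(V)$ is
spanned by words with letters in $V$, and $\E M(V)$ by words in which one
letter is $*$ and the others are in $V$. Formulas \eqref{lie} become
\begin{equation}\label{words}
\eta_1(w)=\sum_aw[a\to*]\otimes a,\qquad
\epsilon_2(w\otimes v)=w[*\to v],\qquad
X(w)=\sum_aw[a\leftrightarrow*].
\end{equation}
The sums run over the letters $a\neq*$ of $w$, one term for each position,
and the brackets indicate replacement or interchange of letters. The first
two formulas are immediate. For the third, $x_{i*}$ turns $*$ into $v_i$,
and $x_{*i}$ then puts $*$ in some position. Summed over $i$, the original
position contributes $nw$ and every other position contributes an
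interchange.

Formulas \eqref{words} involve no basis and are natural in $V$. By Lemma
\ref{test}, the maps \eqref{lie} have these properties for every $M$. For
the same reason they agree with the maps of \cite{HY}, where $\eta_1$ and
$\epsilon_2$ are defined by applying $M$ to the substitutions
$v\mapsto v+\xi(v)*$ and $*\mapsto v$.

\section{Linear species}\label{SecR}

Following \cite{HY}, we realize $\R$ as the category of linear species.
These are the functors $S$ from finite sets and bijections to
finite-dimensional vector spaces which vanish on all large sets.
Restriction and induction become
\[
\E'S(J)=S(J\sqcup*),\qquad \F'S(J)=\bigoplus_{j\in J}S(J\minus j).
\]
We write $s\otimes j$ for an element $s$ of the $j$th summand. The maps
$\eta_2'$ and $\epsilon_1'$ are the inclusion of, and projection onto, the
summand $S(J)\otimes*$ of $\E'\F'S(J)$. The map $\sigma'$ exchanges the two
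adjoined points, and $\tau'(s\otimes j\otimes l)=s\otimes l\otimes j$.
Finally
\begin{equation}\label{species}
\eta_1'(s)=\sum_{j\in J}s[j\to*]\otimes j,\qquad
\epsilon_2'(s\otimes j)=s[*\to j],\qquad
X'(s)=\sum_{j\in J}s[j\leftrightarrow*],
\end{equation}
where now the brackets denote transport along the indicated bijections.

Khovanov's $k$-linear monoidal category $\HH'$ is generated by objects
$Q_+,Q_-$, four cups and caps $\eta_1,\epsilon_1,\eta_2,\epsilon_2$, and a
crossing $\tau$. Its relations are planar isotopy and a short list of local
relations. They imply that $(Q_-,Q_+,\eta_1,\epsilon_1)$ and
$(Q_+,Q_-,\eta_2,\epsilon_2)$ are adjunctions. We will not need to know
their precise form. The category $\HH$ is the Karoubi envelope of $\HH'$.

\begin{theorem}[Khovanov \cite{Kh}; see also {\cite[Section 1]{Br}}]
\label{Khovanov}
Over any field, the functors $\F',\E'$ and the maps
$\eta_1',\epsilon_1',\eta_2',\epsilon_2',\tau'$ satisfy the defining
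relations of $\HH'$, with $Q_+\mapsto\F'$ and $Q_-\mapsto\E'$.
\end{theorem}

\section{Duality between $\PP$ and $\R$}\label{SecS}

We first introduce a notion which covers all the kinds of morphism in the
Main Theorem. Then we apply it to $\Schur$.

\subsection{Equivariant functors}

A \emph{monomial} is a composite of copies of $\E$ and $\F$. A
\emph{diagram} is a natural transformation $f:U\to W$ between monomials,
given by an expression in the structure maps and identities which uses
horizontal composition, vertical composition and linear combinations. The
same expression defines $f':U'\to W'$ on $\R$.

\begin{definition}
Let $\Phi:\PP\to\R$ be a $k$-linear functor with isomorphisms
$\zeta_+:\Phi\E\to\E'\Phi$ and $\zeta_-:\Phi\F\to\F'\Phi$. These induce
$\zeta_U:\Phi U\to U'\Phi$ for every monomial $U$. We call $\Phi$
\emph{equivariant} if
\begin{equation}\label{equiv}
\zeta_W\circ\Phi f=f'\Phi\circ\zeta_U
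\end{equation}
for each of the seven structure maps $f:U\to W$. For $\Phi:\PP\to\PP$ the
definition is the same, without primes.
\end{definition}

Condition \eqref{equiv} is stable under both compositions and under linear
combinations. So an equivariant functor satisfies it for every diagram.

In the terminology of \cite{HY}, a \emph{morphism of
$H_\Z$-categorifications} is required to satisfy \eqref{equiv} for
$\eta_1,\eta_2,\tau$, and a \emph{morphism of $\g'$-categorifications} for
$\eta_1,X,\sigma$. Thus equivariance gives both. A \emph{morphism of
$\g$-categorifications} is a morphism of $\g'$-categorifications that
preserves the weight subcategories.

\subsection{The functor $\Schur$}

Regard a finite set $J$ as the basis of $k^J$. The Schur--Weyl duality
functor is the exact functor
\[
\Schur M(J)=\Hom(\otimes^J,M)=M(k^J)_\varpi .
\]
The part of $M(k^J)$ where $j$ has weight zero is $M(k^{J\minus j})$. Hence
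\begin{align*}
\Schur\E M(J)&=M(k^{J\sqcup*})_\varpi=\E'\Schur M(J),\\
\Schur\F M(J)&=(M(k^J)\otimes k^J)_\varpi
=\bigoplus_{j\in J}M(k^{J\minus j})_\varpi\otimes j=\F'\Schur M(J).
\end{align*}
We take these identifications as $\zeta_+$ and $\zeta_-$. In terms of
$\Hom$ spaces they are the maps $g\mapsto\epsilon_2\circ\F g$ and
$g\mapsto\epsilon_1\circ\E g$ used in \cite{HY}, as one sees by evaluating
on the tensor product of the basis vectors.

\begin{proposition}\label{Sequiv}
The functor $\Schur$ is equivariant.
\end{proposition}

\begin{proof}
The two sides of \eqref{equiv} are natural transformations between exact
functors $\PP\to\R$. By Lemma \ref{test} we may compare them on
$M=\otimes^d$. Then $\Schur M(J)$ has as a basis the words of length $d$
which use each element of $J$ exactly once, and bijections act by renaming
letters. On such words, formulas \eqref{words} are formulas
\eqref{species}. The descriptions of $\eta_2,\epsilon_1,\sigma,\tau$ are
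also the same as those of $\eta'_2,\epsilon'_1,\sigma',\tau'$.
\end{proof}

\begin{theorem}\label{lift}
If $f:U\to W$ is a diagram and $f'=0$ on $\R$, then $f=0$ on $\PP$.
\end{theorem}

\begin{proof}
By Proposition \ref{Sequiv}, $\Schur f=0$. Since
$\F(\otimes^d)=\otimes^{d+1}$ and
$\E(\otimes^d)\cong(\otimes^{d-1})^{\oplus d}$, the object $U(\otimes^d)$ is
a finite sum of tensor powers. The inclusion
$\iota:\otimes^J\to U(\otimes^d)$ of a summand is an element of
$\Schur U(\otimes^d)(J)$, and $f\circ\iota=(\Schur f)(\iota)=0$. So $f$
vanishes on every $\otimes^d$, and Lemma \ref{test} applies.
\end{proof}

\begin{corollary}\label{relations}
The functors $\F,\E$ and the maps $\eta_1,\epsilon_1,\eta_2,\epsilon_2,\tau$
satisfy the defining relations of $\HH'$. In particular $\E$ and $\F$ are
biadjoint.
\end{corollary}

\begin{proof}
Each relation asserts that a diagram vanishes. Apply Theorems
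\ref{Khovanov} and \ref{lift}.
\end{proof}

\section{The $\g$-categorification}\label{Secg}

Let $\E_i\subset\E$ and $\F_i\subset\F$ be the generalized $i$-eigenspaces
of $X$ and of its mate under the adjunction $(\E,\F)$. The mate is a
diagram. So \emph{an equivariant functor commutes with every $\E_i$ and
$\F_i$}.

By \cite[Theorem 6.1]{HTY}, the data $(\E,\F,X,\sigma)$ and a decomposition
$\PP=\bigoplus_\omega\PP_\omega$ form a $\g$-categorification of $B$. By
\cite{LLT,CR}, the primed data and a decomposition
$\R=\bigoplus_\omega\R_\omega$ form a $\g$-categorification of
$V(\Lambda_0)$. What we use of this is the following. The functors
$\E_i,\F_i$ and $\E_i',\F_i'$ induce the Chevalley generators. The
complexified Grothendieck groups of $\PP_\omega$ and $\R_\omega$ are the
$\omega$-weight spaces. For $\omega=\Lambda_0-\sum m_i\alpha_i$, both
subcategories lie in degree $\sum m_i$.

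\begin{theorem}
The functor $\Schur$ is a morphism of $\g$-categorifications, and
$[\Schur]=\pi$.
\end{theorem}

\begin{proof}
By Proposition \ref{Sequiv}, it is a morphism of $\g'$-categorifications
and $[\Schur]$ is $\g'$-linear. Also $[\Schur]$ preserves degrees. Two
weights $\Lambda_0-\sum m_i\alpha_i$ which agree on all simple coroots are
equal if $p=0$, and differ by a multiple of $\sum_i\alpha_i$ if $p>0$. If
they also have the same degree, they are equal. Hence $[\Schur]$ preserves
weights, and is $\g$-linear.

Let $M\in\PP_\omega$ and $\omega'\neq\omega$. The component of $\Schur M$ in
$\R_{\omega'}$ has class zero. It has finite length, so it is zero. Thus
$\Schur(\PP_\omega)\subset\R_\omega$.

Finally, $\Schur$ sends the constant functor $k$ to the trivial
representation of $\mathfrak S_0$, so $[\Schur]$ fixes the highest weight
vector $1$. As $V(\Lambda_0)$ has multiplicity one in the semisimple module
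$B$, this forces $[\Schur]=\pi$.
\end{proof}

\section{Heisenberg categorification}\label{SecH}

Let $\End_L(\PP)$ be the category of exact endofunctors of $\PP$ which have
a left adjoint. If $p=0$, let $S^n_-$ and $\Lambda^n_+$ be the objects of
$\HH$ given by the symmetrizer on $Q_-^n$ and the antisymmetrizer on
$Q_+^n$. An action of $\HH$ \emph{categorifies} the Fock space
representation if these objects induce $h_n^*$ and $e_n$.

\begin{theorem}
There is a $k$-linear monoidal functor $\Omega:\HH\to\End_L(\PP)$ with
$\Omega(Q_+)=\F$ and $\Omega(Q_-)=\E$. The functors $\A_n,\B_n$ weakly
categorify the Fock space representation of $H_\Z$. If $p=0$, then
$\Omega(S^n_-)\cong\A_n$ and $\Omega(\Lambda^n_+)\cong\B_n$, and $\Schur$ is
an equivalence of $H_\Z$-categorifications.
\end{theorem}

\begin{proof}
Corollary \ref{relations} defines $\Omega$ on $\HH'$. The image of an
idempotent on an object of $\End_L(\PP)$ is a direct summand, so it is
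exact. It has a left adjoint, namely the image of the mate of the
idempotent. Hence $\Omega$ extends to $\HH$.

By (P1), $\A_nM(V)=M(V\oplus k*)_n$, so $\A_n$ is exact. By \eqref{K},
$[\A_n]=h_n^*$ and $[\B_m]=e_m$. We saw in Section \ref{SecP} that the
$\A_n$ commute and that the $\B_m$ commute. Since
$\Lambda^m(V\oplus k*)=\Lambda^mV\oplus(\Lambda^{m-1}V\wedge*)$, taking
weight $n$ in $(M\otimes\Lambda^m)(V\oplus k*)$ gives
\[
\A_n\B_m\cong\B_m\A_n\oplus\B_{m-1}\A_{n-1}.
\]

Let $p=0$. The antisymmetrizer and symmetrizer on $\F^n=\T_{\otimes^n}$ have
images $\B_n$ and $\T_{\Gamma^n}$. The idempotent defining $S^n_-$ is the
mate of the symmetrizer on $Q_+^n$. So $\Omega(S^n_-)$ is right adjoint to
$\T_{\Gamma^n}$, and is isomorphic to $\A_n$. Lastly, $\otimes^d$ is now a
projective generator of $\PP_d$ with endomorphism algebra $k\mathfrak S_d$,
so $\Schur$ is an equivalence of categories. It is a morphism of
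$H_\Z$-categorifications by Proposition \ref{Sequiv}.
\end{proof}

\section{$\widehat{\mathfrak{gl}}_p$-categorification}\label{SecTwist}

In this section $p>0$. We show first that the twisted functors commute with
the action of $\g'$, and then that they satisfy the relations of $H^{(1)}$.

\subsection{Commutation with $\g'$}

Every weight of $M^{(1)}$ is divisible by $p$, so $\E(M^{(1)})=0$. This is
the only property of the twist needed here.

\begin{theorem}\label{commute}
If $\E N=0$, then $\T_N$ and $\T_N^*$ are equivariant, hence are morphisms
of $\g'$-categorifications. On $D^b(\PP)$, the functors $\T_N$ and
$R\T_N^*$ commute with all $\E_i$ and $\F_i$.
\end{theorem}

\begin{proof}
Since $N(V\oplus k*)_1=0$, we have $\E(L\otimes N)=\E L\otimes N$ for all
$L\in\PP$. Take this as $\zeta_+$, and take the flip of $I$ and $N$ as
$\zeta_-$. The operators $x_{*i}$ and $x_{i*}$ send $N(V)$ into the weight
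spaces of weights $1$ and $-1$, which are zero. So they act on
$L(V\oplus k*)\otimes N(V)$ through the first factor alone. By \eqref{lie},
this gives \eqref{equiv} for $\eta_1,\epsilon_2,X$. The maps
$\eta_2,\epsilon_1,\sigma,\tau$ leave the factor $N(V)$ untouched by
definition. Hence $\T_N$ is equivariant, and so is $\T_N^*$ by Lemma
\ref{adjoint}.

The exact functors $\E$ and $\F$ have exact left adjoints, so they and
their summands $\E_i,\F_i$ preserve injectives. The last assertion follows
by applying the commutation isomorphisms termwise to bounded complexes of
injectives.
\end{proof}

\subsection{The twisted relations}

\begin{proposition}\label{leibniz}
There is an isomorphism \eqref{twist} of functors on $D^b(\PP)$.
\end{proposition}

\begin{proof}
By (P3) and the exponential formula,
\[
\Hom(\Gamma^{n(1)},L\otimes L')\cong
\bigoplus_j\Hom(\Gamma^{j(1)},L)\otimes\Hom(\Gamma^{n-j\,(1)},L'),
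\]
naturally in $L,L'\in\PP$. The exponential formula for $S$ shows that if
$L$ and $L'$ are injective, then so are $L\otimes L'$ and $L(V\oplus-)$. We
apply the displayed isomorphism to $L(V\oplus-)$ and $L'(V\oplus-)$, with
$L,L'$ bounded complexes of injectives. This gives the Leibniz rule
\[
\A^{(1)}_n(L\otimes L')\cong
\bigoplus_{j=0}^n\A^{(1)}_j(L)\otimes\A^{(1)}_{n-j}(L'),
\]
natural in $L,L'\in D^b(\PP)$.

Let $Q\to\Gamma^{j(1)}$ be a finite projective resolution in $\PP_{pj}$.
Since $L\mapsto L(V\oplus-)$ is exact and preserves injectives,
$\A_j^{(1)}(L)$ is represented by the complex
$V\mapsto\Hom(Q,L(V\oplus-))$ for every $L\in\PP$. Take
$L=\Lambda^{m(1)}$. The part of $L(V\oplus-)$ of degree $pj$ is
$\Lambda^{m-j\,(1)}(V)\otimes\Lambda^{j(1)}$, or zero if $j>m$. Therefore
\[
\A_j^{(1)}(\Lambda^{m(1)})\cong
\RHom(\Gamma^{j(1)},\Lambda^{j(1)})\otimes\Lambda^{m-j\,(1)}
\cong C(j)\otimes\Lambda^{m-j\,(1)},
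\]
the last step by Kuhn duality. Now substitute this in the Leibniz rule.
\end{proof}

\begin{theorem}\label{weak}
The functors $\A_n^{(1)},\B_m^{(1)}$ weakly categorify the action of
$H^{(1)}$ on $B$.
\end{theorem}

\begin{proof}
By \eqref{K} they induce $t_n=(h_n^{(1)})^*$ and $s_m=e_m^{(1)}$, which
generate $H^{(1)}$. By Section \ref{SecP} and Propositions \ref{leibniz} and
\ref{ext}, we have isomorphisms lifting the relations
\[
s_ms_n=s_ns_m,\qquad t_mt_n=t_nt_m,\qquad
t_ns_m=\sum_j\binom pj s_{m-j}t_{n-j}.
\]
It remains to see that these are defining relations. They rewrite any
product of generators as a combination of the products
$e_\lambda^{(1)}(h_\mu^{(1)})^*$, where $\lambda,\mu$ are partitions. So it
suffices to show that these operators are linearly independent.

The $e_\lambda^{(1)}$ are linearly independent. A nontrivial dependence
would thus read $\sum_\nu b_\nu(h_\nu^{(1)})^*=0$, with the $b_\nu\in B$ not
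all zero. Choose $\mu$ of minimal size with $b_\mu\neq0$. As the
$h^{(1)}_\nu$ are linearly independent, there is $c\in B$ of degree $p|\mu|$
with $(h_\nu^{(1)},c)=\delta_{\mu\nu}$ whenever $|\nu|=|\mu|$. The terms
with $|\nu|>|\mu|$ kill $c$. Applying the relation to $c$ gives $b_\mu=0$, a
contradiction.
\end{proof}

Theorems \ref{commute} and \ref{weak} give commuting actions of $\g'$ and
$H^{(1)}$ on $D^b(\PP)$. With Propositions \ref{leibniz} and \ref{ext}, they
prove part (3) of the Main Theorem.

\section{Appendix}

Here we prove the two auxiliary statements used in Section \ref{SecTwist}.

\subsection{Adjoints of equivariant functors}

\begin{lemma}\label{adjoint}
If $\Phi:\PP\to\PP$ is equivariant and has a right adjoint $\Psi$, then
$\Psi$ is equivariant for the isomorphisms induced from $\zeta_\pm$ by
adjunction.
\end{lemma}

\begin{proof}
A monomial $U$ has a left adjoint $U^\vee$, obtained by reversing $U$ and
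exchanging $\E$ with $\F$; the unit and counit are diagrams. The right
adjoints of $\Phi U^\vee$ and $U^\vee\Phi$ are $U\Psi$ and $\Psi U$. So the
mate of $\zeta_{U^\vee}$ is an isomorphism $\Psi U\to U\Psi$. Taking mates
reverses horizontal and vertical composition, so these isomorphisms are the
ones induced by the cases $U=\E,\F$.

If $f:U\to W$ is a structure map, its mate $f^\vee:W^\vee\to U^\vee$ is a
diagram. Hence \eqref{equiv} holds for $\Phi$ and $f^\vee$. The mate of this
equation is \eqref{equiv} for $\Psi$ and $f$.
\end{proof}

\subsection{The complexes $C(j)$}

Consider modules over the local Hopf algebra $k[\partial]/(\partial^p)$,
where $\partial$ acts on tensor products as a derivation. A direct summand
of a free module is free, and so is the tensor product of a free module
with any module. Let $P$ be the free graded module with basis
$y_0,\dots,y_{p-1}$, where $\deg y_i=i$, $\partial y_i=y_{i+1}$ and $y_p=0$.

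\begin{lemma}\label{free}
The symmetric algebra $S(P)$ is the direct sum of the trivial submodule
$k[y_0^p]$ and a graded submodule which is free.
\end{lemma}

\begin{proof}
For $0<i<p$, the modules $S^iP$ and $\Lambda^iP$ are summands of
$P^{\otimes i}$, so they are free. The module $\Lambda^pP$ is
one-dimensional, so it is trivial. For $n\geq p$ the Koszul complex is
therefore an exact sequence
\[
0\to S^{n-p}P\to\Lambda^{p-1}P\otimes S^{n-p+1}P\to\cdots\to
P\otimes S^{n-1}P\to S^nP\to0
\]
whose $p-1$ inner terms are free. In a short exact sequence with free
middle term, the Jordan blocks of size $a<p$ at one end correspond to those
of size $p-a$ at the other, by Schanuel's lemma. Since $p-1$ is even or
$p=2$, the modules $S^nP$ and $S^{n-p}P$ have the same non-free blocks.

By induction, $S^nP$ is free if $p\nmid n$, and has exactly one non-free
block if $p\mid n$. In the second case $S^nP$ is the direct sum of the
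trivial submodule $ky_0^n$ and its part of positive degree. That part must
then be free.
\end{proof}

\begin{proposition}\label{ext}
The graded space $\Ext^*(\Lambda^{j(1)},S^{j(1)})$ is concentrated in even
degrees and has dimension $\binom pj$.
\end{proposition}

\begin{proof}
Let $Z=S^{pj}(P\otimes-)$, with the grading and the operator $\partial$
induced from $P$. Its graded pieces $Z^a$ are injective by (P1). The span of
the $p$th powers in $Z^0=S^{pj}$ is the subfunctor $S^{j(1)}$.

A basis of $V$ identifies $S(P\otimes V)$ with $S(P)^{\otimes\dim V}$. By
Lemma \ref{free}, the graded module $Z(V)$ is thus the direct sum of
$S^{j(1)}(V)$ and a free module. On a free module
$\ker\partial=\im\partial^{p-1}$ and $\ker\partial^{p-1}=\im\partial$. So we
have an injective resolution
\[
0\to S^{j(1)}\to Z^0\xrightarrow{\ \partial\ }Z^1
\xrightarrow{\partial^{p-1}}Z^p\xrightarrow{\ \partial\ }Z^{p+1}
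\xrightarrow{\partial^{p-1}}Z^{2p}\to\cdots .
\]
By (P1), $\Hom(\Lambda^{j(1)},Z)\cong\Lambda^j(P^{(1)})$. This isomorphism
is natural in $P$, so it respects the gradings. The right side has dimension
$\binom pj$ and lies in degrees divisible by $p$. Hence
$\Hom(\Lambda^{j(1)},-)$ kills the terms $Z^{ap+1}$, which are the odd terms
of the resolution. The odd $\Ext$ groups therefore vanish, and $\Ext^{2a}$
is the part of $\Lambda^j(P^{(1)})$ of degree $ap$.
\end{proof}

\end{document}
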